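\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\widehat}

\begin{document}

\title{On Stein domains and branched covers: a universal complex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a nonsingular complex curve in the unit ball of $\CC^2$ such that every Stein domain of complex dimension two is, up to deformation, a finite cover of the ball branched over this curve. All branching indices are at most two. Thus a single quasipositive transverse link accounts for all Stein fillable contact 3-manifolds together with all of their Stein fillings, and all Stein domains are uniformized by the finite-index subgroups of one reflection group.
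\end{abstract}

\maketitle

\section{Introduction}

This paper is about covers of the standard contact sphere $(S^3,\xi_{std})$ branched over transverse links, and about the Stein domains that they bound.

Harvey, Kawamuro and Plamenevskaya \cite{HKP} showed how to read an open book for a cyclic branched cover from a braid word. They deduced that the cover is Stein fillable when the braid is quasipositive. Such a braid bounds a complex curve in $B^4$ \cite{Ru1}, and the cover of $B^4$ branched over the curve is a filling. If irregular covers are allowed, every Stein domain of complex dimension two is diffeomorphic to a cover of this kind, by a theorem of Loi and Piergallini \cite{LP}. In these results the link and the curve depend on the manifold to be represented.

In complex dimension one, Belyi's theorem \cite{Bel} says that a fixed branch set of three points suffices for all curves defined over $\overline{\mathbb{Q}}$. We study the analogous problem for Stein domains.

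\begin{question}\label{quest}
Is there one complex curve in $B^4$ whose branched covers include, up to deformation, all Stein domains of complex dimension two?
\end{question}

The covers of such a curve would have to realize every finitely presented fundamental group. They would also have to realize each of the inequivalent Stein structures that a given 4-manifold may carry. Nevertheless, the answer is yes.

\begin{theorem}\label{main}
There is a nonsingular algebraic curve $C\subset\CC^2$, transverse to the unit sphere, with the following property. Every Stein domain of complex dimension two is deformation equivalent to a finite holomorphic cover of $B^4$ whose branch set is $S=C\cap B^4$ and whose branching indices are at most two. The components of $S$ are disks and annuli.
\end{theorem}

(The covers need not be regular or simple. Their Stein structures are defined in Subsection~\ref{induced}.) The bound on the indices lets us restate the theorem in terms of one group. Let $\Gamma$ be the quotient of $\pi_1(B^4\setminus S)$ by the squares of the meridians, and let $L=\partial S$. This is a quasipositive transverse link.

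\begin{cor}\label{unif}
\leavevmode
\begin{enumerate}
\item The group $\Gamma$ acts properly discontinuously on a simply connected Stein surface $\Omega$. It is generated by holomorphic reflections of order two, and $\Omega/\Gamma$ is the open ball. Up to deformation, the interior of every Stein domain of complex dimension two is $\Omega/\Gamma'$ for a subgroup $\Gamma'$ of finite index.
\item A closed contact 3-manifold is Stein fillable if and only if it is a finite contact branched cover of $(S^3,\xi_{std})$, unbranched outside $L$, whose monodromy factors through $\pi_1(S^3\setminus L)\to\Gamma$.
\end{enumerate}
\end{cor}

Allowing negative crossings, the same construction reaches all contact manifolds.

\begin{theorem}\label{contact}
There is a transverse link $L'$ in $(S^3,\xi_{std})$ such that every closed contact 3-manifold is a contact cover of $S^3$ with branch set $L'$ and with branching indices at most two.
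\end{theorem}

The proofs have two steps, both carried out with open books. The first step deals with the fact that a half-twist in the branch locus lifts to Dehn twists about \emph{all} the circles above it. We replace the half-twist by an annulus, and show that by adding sheets to the cover along this annulus we can twist about any chosen subset of these circles (Theorem~\ref{select}). Finitely many annuli therefore account for all Lefschetz fibrations whose vanishing cycles are uniformly short and lie on a bounded number of singular fibers. The second step shows that every Lefschetz fibration can be stabilized to one of this kind (Theorem~\ref{short}). For this we spread the vanishing cycles over many disjoint copies of the page, and give each copy a spine adapted to the one cycle that it carries.

Universal branch sets have a long history. Thurston \cite{Th} found a link over which every closed oriented 3-manifold is branched; universal knots and universal groups followed in \cite{HLM,HLMW}. The two results closest to ours are due to Piergallini and Zuddas \cite{PZ}, who found a ribbon surface in $B^4$ that is universal for smooth 2-handlebodies, and to Casals and Etnyre \cite{CE}, who found a transverse link that is universal for contact 3-manifolds. (A universal transverse knot is given in \cite{RV}.) The first result does not involve complex structures, and the second does not involve fillings. To our knowledge, Theorem~\ref{main} gives the first universal branch set for Stein domains. Theorem~\ref{contact} adds a bound on the indices to the theorem of \cite{CE}. Attaching a 2-handle by changing a branch surface is an idea of Montesinos \cite{Mo}. Finally, cyclic covers of non-quasipositive knots can be Stein fillable \cite{NQ}, so fillability of a cover does not by itself provide a complex curve bounding the branch link.

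%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}

We recall here what we need about Lefschetz fibrations, braided surfaces and ribbon graphs. Contact 3-manifolds are closed, connected and co-oriented. Stein domains are compact, connected and of complex dimension two. Two of them are \emph{deformation equivalent} if their Stein structures become homotopic after a diffeomorphism. Mapping classes are composed from right to left.

\subsection{Open books and Lefschetz fibrations}

A \emph{page} is a compact connected oriented surface $F$ with non-empty boundary. We write $D_c$ for the right-handed Dehn twist about $c$. A \emph{word} on $F$ is a formal product
$$
w=D_{c_1}^{\e_1}\cdots D_{c_N}^{\e_N},\qquad \e_i=\pm1,
$$
where the $c_i$ are homologically nontrivial simple closed curves, taken up to isotopy. The word is \emph{positive} if all $\e_i=1$.

Let $Y(F,w)$ be the contact manifold supported by the open book with page $F$ and monodromy $w$. A positive word also determines a Lefschetz fibration over the disk, with vanishing cycles $c_i$. Its total space is obtained from $F\times D^2$ by attaching Weinstein handles along the $c_i$. It is a Stein domain $W(F,w)$, well defined up to deformation \cite{CiE,GP,LVW}.

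Two words are \emph{equivalent}, written $\sim$, if they are related by orientation-preserving diffeomorphisms of pages, the following two moves, and their inverses.
\begin{itemize}
\item \emph{Hurwitz move.} Replace $D_a^{\e}D_b^{\e'}$ by $D_{b'}^{\e'}D_a^{\e}$, where $b'=D_a^{\e}(b)$.
\item \emph{Stabilization.} Attach a 1-handle to the page, and insert a letter $D_a$, where $a$ runs once over the handle.
\end{itemize}
The new letter may be inserted anywhere, since Hurwitz moves carry it to the end of the word without changing the other letters. For subwords $u$ and $v$, Hurwitz moves give
\begin{equation}\label{hurwitz}
u\cdot v\sim u(v)\cdot u,\qquad v\cdot u\sim u\cdot u^{-1}(v),
\end{equation}
where $u(v)$ is obtained by applying the mapping class $u$ to each curve of $v$. In particular, letters with disjoint curves commute.

We use the following known results. Part (1) is due to Giroux \cite{Gi}. Part (2) was proved up to diffeomorphism in \cite{LP,AO}. For (2) and (3) as stated, see \cite[Sections 1 and 6]{GP}, together with the correspondence between Stein and Weinstein structures in \cite{CiE}.

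\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item Every contact 3-manifold has the form $Y(F,w)$. Equivalent words give contactomorphic manifolds.
\item Every Stein domain is deformation equivalent to $W(F,w)$ for some positive word $w$. This domain fills $Y(F,w)$. Equivalent positive words give deformation equivalent domains.
\item Let $V\to D^2$ be a holomorphic Lefschetz fibration whose horizontal boundary is a regular level set of a strictly plurisubharmonic function on $V$. Then $V$, with its corners rounded, is deformation equivalent to $W(F,w)$, where $F$ is the fiber and $w$ is the word of vanishing cycles.
\end{enumerate}
\end{theorem}

\subsection{Transverse links and braided surfaces}

Let $D$ be a disk and $P$ a finite set in its interior. An embedded arc $\gamma$ that joins two points of $P$ and otherwise misses $P$ determines a right-handed half-twist $\sigma_\gamma$. A \emph{band word}
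$$
b=\sigma_{\gamma_1}^{\e_1}\cdots\sigma_{\gamma_k}^{\e_k}
$$
determines a braided surface $S(b)\subset D^2\times D$ \cite{Ru2}. It consists of a disk for each point of $P$ and a half-twisted band for each letter. Its boundary $L(b)$ is the closure of the braid $b$, which we regard as a transverse link in $(S^3,\xi_{std})$. The group of the complement of $S(b)$ is obtained from $\pi_1(D\setminus P)$ by identifying, for each $i$, the meridians at the two ends of $\gamma_i$, joined along $\gamma_i$.

Let $\pi:F\to D$ be a finite branched cover, unbranched outside $P$, with branching indices at most two. We say that $\gamma$ \emph{lifts} if each component of $\pi^{-1}(\gamma)$ is either an arc that contains no ramification point, or a circle that consists of two lifts of $\gamma$. This says exactly that the two meridians at the ends of $\gamma$ have the same monodromy. In this case $\sigma_\gamma$ lifts to the product of the right-handed Dehn twists about the circles (compare \cite[Lemma 3.1]{HKP} with $p=2$).

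If all the $\gamma_i$ lift, then $\pi$ extends to a branched cover of $D^2\times D$, unbranched outside $S(b)$. We write $\pi^*b$ for the word obtained by replacing each $\sigma_{\gamma_i}^{\e_i}$ by the product of the $D_c^{\e_i}$ over the circles $c\subset\pi^{-1}(\gamma_i)$.

\subsection{The induced contact and Stein structures}\label{induced}

A cover of $S^3$ branched over a transverse link has a natural contact structure. If the link is a closed braid, this structure is supported by the lift of the disk open book; see \cite[Subsection 2.5]{HKP} and \cite{CE}. In the situation above, the contact cover of $S^3$ is therefore $Y(F,\pi^*b)$.

Now suppose that all $\e_i=1$. By Rudolph \cite{Ru1,Ru2}, the braided surface $S(b)$ is realized by a nonsingular complex curve
$$
\{x^n+a_1(z)x^{n-1}+\dots+a_n(z)=0,\ |z|\le1\}\subset\CC^2_{z,x}.
$$
Approximating the $a_i$ by generic polynomials, we may assume that this is part of a nonsingular algebraic curve $C$. Rescaling $x$, we make the part of $C$ over the unit disk as close to $\{x=0\}$ as we wish. The round ball $B^4$ can then be deformed to the unit bidisk with rounded corners, through convex domains whose boundaries are transverse to $C$. We fix such a curve $C=C(b)$, and identify $(B^4,C\cap B^4)$ with $(D^2\times D,S(b))$.

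A finite cover $\Pi:X\to\{|z|<1+\delta\}\times\CC$, unbranched outside $C$, is a complex manifold, since it has the local form $(s,t)\mapsto(s,t^e)$. It is finite over a Stein manifold, so it carries a strictly plurisubharmonic function $\psi$. Let $\rho=|z|^2+|x|^2$. The function $\rho\circ\Pi$ is plurisubharmonic, and $1$ is a regular value because the sphere is transverse to $C$. Hence for small $\eta>0$ the set
\begin{equation}\label{domain}
\{\rho\circ\Pi+\eta\psi\le1\}
\end{equation}
is a Stein domain. It is a small perturbation of $\Pi^{-1}(B^4)$, and its deformation class does not depend on $\psi$ or $\eta$. This is what we mean by the Stein structure on a branched cover of $B^4$.

\begin{prop}\label{stein}
Let $b$ be a positive band word whose arcs all lift to a connected cover $\pi:F\to D$. Then the corresponding branched cover of $B^4$ is deformation equivalent to $W(F,\pi^*b)$.
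\end{prop}

\begin{proof}
The construction \eqref{domain} applies to the whole family of convex domains above, so we may replace the ball by the rounded bidisk. Consider the holomorphic function $z\circ\Pi$. It is a submersion except at the ramification points above the vertical tangencies of $C$. Near such a tangency, $C$ is given in suitable coordinates by $z-z_0=x^2$, and the cover by $y^2=z-z_0-x^2$. Thus $z=z_0+x^2+y^2$ has a nondegenerate critical point. Its vanishing cycle is a circle above the corresponding arc $\gamma_i$. (If distinct critical values are wanted, add a small holomorphic function.) The horizontal boundary can be taken to be a level set of $|x|^2\circ\Pi+\eta\psi$. Now apply Theorem~\ref{known}(3).
\end{proof}

\subsection{Ribbon graphs}

A \emph{spine} of a page $F$ is an embedded graph of which $F$ is a regular neighborhood. It is a ribbon graph: the edges at each vertex are cyclically ordered. By a \emph{cycle} we always mean an embedded closed edge path, and its \emph{length} is its number of edges.

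If $\chi(F)<0$, then $F$ has trivalent spines. A \emph{flip} collapses an edge with distinct endpoints and then expands the resulting 4-valent vertex in the other way. Any two trivalent spines are related by flips and isotopy; this is the dual form of the connectivity of ideal triangulations \cite{Ha}.

\begin{lemma}\label{adapted}
Let $\chi(F)<0$, and let $c\subset F$ be a homologically nontrivial simple closed curve. Then $c$ is a cycle of length at most two in some trivalent spine of $F$.
\end{lemma}

\begin{proof}
If $c$ is nonseparating, write $F$ as the boundary connected sum of a one-holed torus containing $c$ and another surface. The torus has a theta-shaped spine in which $c$ is the union of two edges. Join the third edge by an arc to a spine of the other summand.

If $c$ separates, then both sides meet $\partial F$. So $F$ is obtained from an annulus with core $c$ by one boundary connected sum on each side. Join $c$ by one arc to a spine of each summand.

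In both cases we omit disk summands, and use a circle as the spine of an annulus.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Open Books and Covers from Colored Graphs}\label{colored}

\subsection{Cycles and half-twists}

Place points $p_0,\dots,p_m$ in a row in the disk $D$. Join them to $\partial D$ by disjoint vertical slits. Join them also to a base point by a star that otherwise misses the slits, and number the points so that the edges of the star leave the base point in counterclockwise order.

A \emph{colored graph} $R$ is a finite graph without loops whose edges have colors in $\{0,\dots,m\}$, such that edges with a common vertex have different colors. Take one copy of $D$, called a \emph{sheet}, for each vertex of $R$. For each edge of color $i$, cut the two corresponding sheets along the $i$-th slit and glue them crosswise. This gives a branched cover
$$
\pi:F(R)\to D
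$$
with branching indices at most two. The preimage of the star is $R$ with some pendant edges added. Hence $R$ is a spine of $F(R)$, and the cyclic order at each vertex is the order of the colors.

A cycle $c$ in $R$ is \emph{clean} if its edges have distinct colors, and no other edge with one of these colors has an endpoint on $c$. A \emph{pattern} is a sequence $I$ of at least two distinct colors. We say that $c$ has pattern $I$ if $I$ lists the colors of its edges in order, starting from some vertex.

\begin{lemma}\label{arc}
For each pattern $I$ there is an embedded arc $\gamma_I\subset D$, joining two of the points $p_i$ and missing the others, with the following property. If $c$ is a clean cycle with pattern $I$ in any colored graph $R$, then $c$ is isotopic in $F(R)$ to a component of $\pi^{-1}(\gamma_I)$ that consists of two lifts of $\gamma_I$.
\end{lemma}

\begin{proof}
Remove from $D$ thin neighborhoods of the slits whose colors are not in $I$, and call the remaining disk $D_I$. Since $c$ is clean, the component of $\pi^{-1}(D_I)$ containing $c$ is the cover whose colored graph is the polygon $c$. This component is an annulus with core $c$, and as a cover of $D_I$ it depends only on $I$. So it suffices to find the arc when the colored graph is a polygon with $\ell\geq2$ edges of distinct colors. We use induction on $\ell$.

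If $\ell=2$, take an arc between the two branch points that crosses no slit.

Let $\ell\ge3$. The monodromy is a sequence of transpositions, one for each edge, listed in the order of the branch points. Among all pairs of consecutive edges of the polygon, choose a pair $e,e'$ that is closest in this sequence, with $e$ listed first. Every transposition listed between them is disjoint from $e$. A change of slits replaces two adjacent terms $(g,h)$ by $(h,h^{-1}gh)$. Use such changes to move $e$ past the intermediate terms, which does not alter it, and then past $e'$. The edge $e$ is replaced by an edge joining the two ends of the path $e\cup e'$. The new graph is an $(\ell-1)$-gon with $e'$ as a pendant edge.

Now remove a neighborhood of the slit of $e'$. The component over the smaller disk that corresponds to the $(\ell-1)$-gon is an annulus with the same core, and the induction hypothesis applies to it.
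\end{proof}

The arc $\gamma_I$ need not lift, because we have no control over the other components of its preimage. Even when it does lift, its preimage may contain circles about which we do not want to twist. The next construction removes both difficulties.

\subsection{Lifting selected Dehn twists}\label{selection}

Fix a list of patterns $I_1,\dots,I_r$, with repetitions allowed, and signs $\e_1,\dots,\e_r$. For each $j$ choose a properly embedded arc $\delta_j\subset D$ that misses the points $p_i$ and crosses $\gamma_{I_j}$ exactly once. We take the $2r$ endpoints to be distinct.

Enlarge $D$ to a disk $\h D$ by adding a collar. Extend each $\delta_j$ radially halfway across the collar, so that it ends at two new marked points $u_j$ and $v_j$. The remaining radial segments, from $u_j$ and $v_j$ to $\partial\h D$, are the slits of these points. Put $\delta_j'=\sigma_{\gamma_{I_j}}(\delta_j)$. This is a second embedded arc from $u_j$ to $v_j$. Define a band word on $\h D$ by
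\begin{equation}\label{bandword}
b=\prod_{j=1}^r\sigma_{\delta_j}\,\sigma_{\delta_j'}^{\e_j}.
\end{equation}
The surface $S(b)$ has one disk component for each $p_i$ and one annulus component for each $j$. It depends only on the list and on the choice of arcs.

\begin{theorem}\label{select}
Let $R$ be a connected colored graph. For each $j$, let $\mathcal C_j$ be any set of pairwise disjoint clean cycles of $R$ with pattern $I_j$. Then there is a connected cover $\h\pi:\h F\to\h D$, with branching indices at most two, such that all arcs of $b$ lift and
$$
\bigl(\h F,\ \h\pi^*b\bigr)\ \sim\ \Bigl(F(R),\ \prod_{j=1}^r\ \prod_{c\in\mathcal C_j}D_c^{\e_j}\Bigr).
$$
If every color occurs in $R$ and no $\mathcal C_j$ is empty, then $\h\pi$ is branched over every marked point.
\end{theorem}

\begin{proof}
Extend $\pi:F(R)\to D$ over the collar without branching. A cycle that belongs to several of the sets $\mathcal C_j$ is treated separately for each $j$.

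Let $c\in\mathcal C_j$. By Lemma~\ref{arc}, we may regard $c$ as a circle in $\pi^{-1}(\gamma_{I_j})$. Let $E_j$ be a thin disk neighborhood of $\gamma_{I_j}$ that supports the half-twist and meets $\delta_j$ in one arc. The component $A_c$ of $\pi^{-1}(E_j)$ containing $c$ is an annulus that doubly covers $E_j$. Choose one of the two lifts of $\delta_j$ that cross $A_c$, and call it $\delta_c$. A lift of $\delta_j$ meets $\pi^{-1}(E_j)$ in just one arc. Hence the sets $A_c\cup\delta_c$, for $c\in\mathcal C_j$, are pairwise disjoint.

For each $j$ and each $c\in\mathcal C_j$, take a new copy of $\h D$ and cut it along the slits of $u_j$ and $v_j$. Cut $F(R)$ along the two lifted slits that start at the ends of $\delta_c$, and glue in the new sheet crosswise. All these lifted slits are distinct. We obtain a cover $\h\pi:\h F\to\h D$ with indices at most two. As a surface, $\h F$ is $F(R)$ with one 1-handle $H_c$ attached at the ends of each arc $\delta_c$. The handle is the new sheet.

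We now find the preimages of the arcs in \eqref{bandword}. These arcs cross none of the new slits. The preimage of $\delta_j$ therefore consists of unramified arcs and of one circle $a_c$ for each $c\in\mathcal C_j$. This circle is the union of $\delta_c$ and the copy of $\delta_j$ in $H_c$.

On $A_c$ the half-twist lifts to $D_c$. So the lift of $\delta_j'$ to $F(R)$ with the same initial point as $\delta_c$ is $D_c(\delta_c)$, and it also has the same terminal point. Together with the copy of $\delta'_j$ in $H_c$ it forms a circle $a'_c$. The copies of $\delta_j$ and $\delta'_j$ are isotopic in the disk $H_c$ relative to their ends, so $a_c'$ is isotopic to $D_c(a_c)$. The circles $a'_c$ contain all ramification points over $u_j$ and $v_j$, so the other lifts of $\delta'_j$ are unramified arcs. Thus both $\delta_j$ and $\delta_j'$ lift.

By the disjointness noted above, the $j$-th factor of $\h\pi^*b$ can be reordered as
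$$
\prod_{c\in\mathcal C_j}D_{a_c}D_{a'_c}^{\e_j}.
$$
The curves $a_c$ and $c$ meet once, so $D_{a_c}(a_c')=D_{a_c}D_c(a_c)=c$. One Hurwitz move therefore gives
$$
D_{a_c}D_{a'_c}^{\e_j}\sim D_c^{\e_j}D_{a_c}.
$$
Make this move for every $j$ and $c$. In the resulting word, $a_c$ is the only curve that runs over $H_c$. It does so once, and it runs over no other new handle. Removing all the letters $D_{a_c}$ and handles $H_c$ is therefore a sequence of destabilizations, and it leaves the required word. The last assertion is clear from the construction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Words with Short Vanishing Cycles}\label{bounded}

To apply Theorem~\ref{select} with one fixed list, we must bound two things: the lengths of the cycles, and the number of groups of commuting letters in the word. A \emph{block} on a ribbon graph is a product of twists $D_c^{\pm1}$ about pairwise disjoint cycles. There is no bound on the number of letters in a block.

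\begin{theorem}\label{short}
Every word is equivalent to a product of eleven blocks on a connected ribbon graph without loops, in which all vertices have valence at most $5$ and all cycles of the blocks have length at most $10$. If the given word is positive, so is the new one.
\end{theorem}

\subsection{Copying a page}

Let $Q$ be a connected colored graph that uses only the colors $1,\dots,5$. Form a colored graph $Q^+$ from two copies $Q\times\{0,1\}$ by joining $(v,0)$ to $(v,1)$, for each vertex $v$, by an edge of color $6$. We call these edges \emph{rungs}. The surface $F(Q^+)$ consists of two disjoint copies of $F(Q)$, joined by one band for each rung.

An edge $e$ of $Q$ determines a \emph{square} $q_e$ in $Q^+$, made of the two copies of $e$ and two rungs. Squares of edges with the same color are disjoint. Let $B_i$ be the block $\prod D_{q_e}$, taken over the edges $e$ of color $i$.

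\begin{lemma}\label{copy}
One of the two words $B_1B_2\cdots B_5$ and $B_5B_4\cdots B_1$ is isotopic to a diffeomorphism of $F(Q^+)$ that exchanges the two copies of $F(Q)$ by their natural identification.
\end{lemma}

We denote this word by $T$.

\begin{proof}
View $F(Q^+)$ as a cover of the disk with marked points $p_1,\dots,p_6$. Let $D'$ be the standard subdisk around $p_1,\dots,p_5$. Its preimage is the union of the two copies of $F(Q)$. The monodromy around $p_6$ exchanges $(v,0)$ and $(v,1)$, and commutes with all the other monodromies.

For $i\le5$, let $\zeta_i$ be the arc from $p_i$ to $p_6$ that crosses no slit, and let $E$ be a disk neighborhood of it. The preimage of $E$ has two kinds of components. A vertex of $Q$ with no edge of color $i$ gives a disk. An edge $e$ of color $i$ gives a four-sheeted annulus with core $q_e$, each boundary circle of which doubly covers $\partial E$. The full twist $\sigma_{\zeta_i}^2$ is the Dehn twist about $\partial E$, and it has a lift that fixes the boundary of every component. On a disk this lift is isotopic to the identity. On an annulus it makes half of a right-handed turn near each boundary circle, so it is $D_{q_e}$. Therefore $\sigma_{\zeta_i}^2$ lifts to $B_i$.

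The product of the five braids $\sigma_{\zeta_i}^2$, in one of the two monotone orders, is the braid $\beta$ that carries $p_6$ once around $D'$. Represent $\beta$ by a diffeomorphism that is the identity on $D'$ and on $\partial D$. Its lift is the identity on $\partial F(Q^+)$, and restricts to a deck transformation over $D'$. To identify this transformation, take a radial path from $\partial D$ to $D'$. Its image under $\beta$ differs from it by a single meridian of $p_6$. Every such meridian exchanges $(v,0)$ and $(v,1)$, and hence so does the deck transformation.
\end{proof}

Suppose now that the first copy of $F(Q)$ is a subsurface of a page $\Sigma$, and that the feet of the rungs lie on $\partial\Sigma$. Let $\Sigma^+$ be obtained by adding the rungs and the second copy.

\begin{cor}\label{transport}
Let $u\,w\,v$ be a word on $\Sigma$, where the curves of $w$ lie in the first copy of $F(Q)$. Let $w'$ be the same word on the second copy. Then
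$$
(\Sigma,\ u\,w\,v)\ \sim\ (\Sigma^+,\ u\,w'\,T\,v)\ \sim\ (\Sigma^+,\ u\,T\,w'\,v).
$$
\end{cor}

\begin{proof}
Adding the rungs and the vertices of the second copy does not change the surface. Each edge of the second copy then adds a 1-handle. The square $q_e$ runs once over the handle $e\times\{1\}$, and over no other new handle. So passing to $\Sigma^+$ and inserting $T$ anywhere in the word is a sequence of stabilizations. Insert $T$ immediately to the left or to the right of $w$, and apply \eqref{hurwitz}. By Lemma~\ref{copy}, $T(w)=T^{-1}(w)=w'$.
\end{proof}

\subsection{Eleven blocks}

\begin{proof}[Proof of Theorem~\ref{short}]
Let $w=D_{c_1}^{\e_1}\cdots D_{c_N}^{\e_N}$ be a word on $F$. After stabilizing, we may assume that $\chi(F)<0$ and $N\ge1$. By Lemma~\ref{adapted} and the connectivity of spines, there is a sequence $R_0,\dots,R_n$ of trivalent spines of $F$ with the following properties.
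\begin{itemize}
\item Consecutive spines are equal or differ by one flip.
\item There are even indices $k_1<\dots<k_N=n$ such that $c_i$ is a cycle of length at most two in $R_{k_i}$.
\end{itemize}
The parity is arranged by repeating spines.

If $R_k=R_{k+1}$, let $Q_k$ be this graph. Otherwise let $Q_k$ be their common collapse, which has one 4-valent vertex. Subdivide each edge of $Q_k$ into three. Give the middle thirds color $5$, and color the edges at each original vertex by $1,2,\dots$ in their cyclic order. This makes $Q_k$ a colored graph with $F(Q_k)=F$.

Take copies $F_0,\dots,F_n$ of $F$. For each $k<n$, join $F_k$ to $F_{k+1}$ by the rungs of $Q_k^+$, keeping their feet disjoint from those of the rungs already attached. Let $\Sigma$ be the resulting page. Let $T_k$ be the word of Lemma~\ref{copy} on the union of $F_k$, $F_{k+1}$ and the rungs between them.

We start with $w$ on $F_0$, and move it along this chain of copies by Corollary~\ref{transport}, adding one copy at a time. On reaching $F_{k_i}$ we leave the letter $D_{c_i}^{\e_i}$ behind; at that moment it is the first letter of the part being moved. When we pass from $F_k$ to $F_{k+1}$, we put $T_k$ to the right of the moving part if $k$ is even, and to its left if $k$ is odd. Write $t_k$ for the letter left on $F_k$, or for the empty word if there is none. The result is
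$$
t_0\,T_1\,t_2\,T_3\cdots t_{n-2}\,T_{n-1}\,t_n\;T_{n-2}\cdots T_2\,T_0 .
$$
For $j>k$, the curves of $T_j$ miss $F_k$. So this word is equivalent to
\begin{equation}\label{three}
(T_1T_3\cdots T_{n-1})\,(t_0t_2\cdots t_n)\,(T_{n-2}\cdots T_2T_0).
\end{equation}
The words $T_k$ with indices of the same parity lie on disjoint subsurfaces, and each is a product of five blocks. Hence the first and third factors of \eqref{three} can each be reordered into five blocks. The middle factor is one block. All letters that we have added are positive.

It remains to choose the spine of $\Sigma$. In $F_k$ we take $R_k$, with each edge subdivided into three, and we add all the rungs. A rung at a 4-valent vertex of $Q_k$ is attached, in $R_k$ and in $R_{k+1}$, to an endpoint of the collapsed edge that is adjacent to the corner containing the rung. Each vertex of the subdivided graph $R_k$ receives at most one rung from each neighboring copy. So all valences are at most $5$.

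The curve of $t_k$ is a cycle of length at most $6$. A square of $T_k$ consists of two rungs and of one path in each of $F_k$ and $F_{k+1}$. Each of these paths is a single edge, possibly extended by the three parts of the collapsed edge. Thus the square is a cycle of length at most $10$. Squares that are disjoint in $Q_k^+$ remain disjoint in this spine.
\end{proof}

\begin{remark}
The construction is modeled on replacing the projection $F\times D^2\to D^2$ by a function $f(x)+g(z)$, where $f$ is a branched cover of the disk and $g$ is a polynomial. When $F$ is a disk, this gives the torus link pages used in \cite{AO} and \cite[Section 3]{HKP}. Alternating the two sides corresponds to taking for $g$ a Chebyshev polynomial, which has only two critical values; compare \cite{AC}. Changing the spine from one copy to the next is what keeps all the curves short.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

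\section{Is one curve enough?}\label{universal}

We now combine Theorems~\ref{select} and~\ref{short}. Set $m=10^4$, and let $\mathcal I$ be the finite set of all patterns of length at most $20$ in the colors $1,\dots,m$. The color $0$ is kept in reserve.

\subsection{The universal curve}

\begin{lemma}\label{coloring}
Let $G$ be a ribbon graph without loops whose valences are at most $5$. Let $R$ be obtained by subdividing each edge of $G$ once. Then $R$ has a coloring by $1,\dots,m$ that induces its cyclic orders, and in which every cycle of $G$ of length at most $10$ becomes a clean cycle with a pattern in $\mathcal I$.
\end{lemma}

\begin{proof}
At most $5+20+80+320+1280=1705$ other vertices lie within distance $5$ of a given vertex of $G$. So we can choose labels $\lambda(v)\in\{0,\dots,1999\}$, one vertex at a time, such that distinct vertices at distance at most $5$ have different labels. Color the edges of $R$ at $v$ by $5\lambda(v)+1,\,5\lambda(v)+2,\dots$ in their cyclic order. The two edges at a midpoint receive different colors, and there is only one cyclic order there.

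The vertices of a cycle of length at most $10$ in $G$ have distinct labels. Hence all the edges of $R$ that touch this cycle have distinct colors, and the cycle is clean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write down the patterns of $\mathcal I$ in some order, and repeat this sequence eleven times. We call the repetitions \emph{rounds}. Take all signs to be $+1$, and let $b$ be the band word \eqref{bandword} of this list. Let $C=C(b)$ be the algebraic curve of Subsection~\ref{induced}. Then $S=C\cap B^4$ is a union of disks and annuli. No choice made so far depends on a Stein domain.

Let $W$ be a Stein domain. By Theorem~\ref{known}(2), Theorem~\ref{short} and Lemma~\ref{coloring}, it is deformation equivalent to $W(F(R),w)$, where $R$ is a connected colored graph and $w$ is a product of eleven positive blocks of clean cycles. Choose a pattern in $\mathcal I$ for each of these cycles. The letters in a block commute, so we may sort them by pattern. Matching the $i$-th block with the $i$-th round, we obtain
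$$
w\sim\prod_{j}\prod_{c\in\mathcal C_j}D_c,
$$
where $\mathcal C_j$ is a set of disjoint clean cycles with pattern $I_j$.

Next we arrange that every component of $S$ will belong to the branch set. For each $j$, add to $R$ a new polygon with pattern $I_j$, and put it in $\mathcal C_j$. Connect $R$ and these polygons in a chain by edges of color $0$ with distinct endpoints. All our cycles are still clean. Each polygon contributes one 1-handle and one letter that runs over it once, so this is a sequence of stabilizations. Now every color occurs, and no $\mathcal C_j$ is empty.

Theorem~\ref{select} gives a connected cover $\h\pi:\h F\to\h D$ to which all arcs of $b$ lift, with $\h\pi^*b\sim w$. It extends to a cover of $B^4$ with branch set $S$ and branching indices at most two. By Proposition~\ref{stein} and Theorem~\ref{known}(2), this cover is deformation equivalent to $W$.
\end{proof}

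\subsection{Uniformization and fillability}

\begin{proof}[Proof of Corollary~\ref{unif}]
(1) Let $X_2$ be the double cover of the open ball branched over $C$, and let $\Omega$ be the universal cover of $X_2$. The manifold $X_2$ is Stein, and hence so is $\Omega$ \cite{St}. The map from $\Omega$ to the open ball is the universal cover of the orbifold with cone angle $\pi$ along $C$. Its deck group is $\Gamma$. This group is generated by meridians, and each meridian acts as a holomorphic involution that fixes a curve.

The monodromy of a connected finite cover with indices at most two factors through $\Gamma$. The interior of the cover is then $\Omega/\Gamma'$, where $\Gamma'$ is the stabilizer of a sheet. Apply this to the covers of Theorem~\ref{main}.

(2) If the monodromy factors through $\Gamma$, then the cover of $S^3$ extends over $B^4$ with indices at most two. By Subsection~\ref{induced}, the extension is a Stein filling of the contact cover. Conversely, apply Theorem~\ref{main} to a Stein filling and restrict the cover to the boundary. By Gray stability, deformation equivalent domains have contactomorphic boundaries.
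\end{proof}

\subsection{Arbitrary contact manifolds}

\begin{proof}[Proof of Theorem~\ref{contact}]
Use a list of eleven rounds, in each of which every pattern of $\mathcal I$ occurs once with each sign. Let $b'$ be its band word \eqref{bandword}, and let $L'=L(b')$.

By Theorem~\ref{known}(1), Theorem~\ref{short} and Lemma~\ref{coloring}, any contact 3-manifold has the form
$$
Y\Bigl(F(R),\ \prod_j\prod_{c\in\mathcal C_j}D_c^{\e_j}\Bigr)
$$
for this list. As before, add a polygon to each $\mathcal C_j$. If $\e_j=-1$, put the same polygon also in two positive entries with pattern $I_j$. The polygon is disjoint from all other cycles, so its three letters multiply to one right-handed twist. Thus the open book is only stabilized. Theorem~\ref{select} and Subsection~\ref{induced} now exhibit the manifold as a contact cover with branch set $L'$ and indices at most two.
\end{proof}

\subsection{The size of a universal curve}

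Our curve has a very large number of components, and we have not tried to reduce it. We do not know the smallest possible number. It is not one, however, although a universal transverse link can be taken to be a knot \cite{RV}. The reason is an Euler characteristic count, which applies equally to the smooth problem of \cite{PZ}.

\begin{prop}
A nonsingular complex curve $S\subset B^4$ whose branched covers include all Stein domains has at least two disk components.
\end{prop}

\begin{proof}
Let $W\to B^4$ be a cover of degree $d$. Let $S_i$ be the components of the preimage of $S$, with branching indices $e_i$. Then
$$
\chi(W)=d-\sum_i(e_i-1)\chi(S_i).
$$
Each $S_i$ is an unbranched cover of a component of $S$, so $\chi(S_i)\le0$ unless that component is a disk. The components above one disk contribute at most $d-1$ to the sum. If $S$ has at most one disk component, it follows that $\chi(W)\ge1$. This excludes the Stein domain $S^1\times B^3$.
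\end{proof}

Our argument relies on stabilizing the page, which is not possible for a Lefschetz pencil. It therefore leaves open whether one singular symplectic curve in $\CC P^2$ can play the same role for closed symplectic 4-manifolds.

\end{document}
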